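\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[Degenerations and mirrors in complexity one]{Toric degenerations and Laurent polynomial mirrors of Fano varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano variety of dimension $n$ with an effective action of a torus of dimension $n-1$. We prove that either $X$ has an equivariant toric degeneration whose polytope is the Newton polytope of an explicit Laurent polynomial mirror of $X$, or $X$ is a diagonal conic bundle over a smooth toric variety. The degenerations are amenable in the sense of Doran and Harder, although the equations of $X$ need not be nef. We prove a similar dichotomy for terminal Fano varieties.

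As a result, a toric degeneration and a matching mirror exist whenever $X$ has Picard rank one, pseudo-index at least two, or dimension at most four.
\end{abstract}
\maketitle

\section{Introduction}

The quantum period of a smooth complex Fano variety $X$ is the series
$$
G_X(t)=1+\sum_{\beta}\langle \psi^{-K_X\cdot\beta-2}[\mathrm{pt}]\rangle_{0,1,\beta}\;t^{-K_X\cdot \beta}.
$$
A Laurent polynomial $f$ in $\dim X$ variables is called a \emph{mirror} of $X$ if $G_X(t)=\sum_k \ct(f^k)t^k/k!$, where $\ct$ denotes the constant term. A basic question in the subject \cite{ccggk,prz} is which Fano varieties have a mirror $f$ together with a degeneration to the toric variety $X_\Delta$ defined by the face fan of the Newton polytope $\Delta$ of $f$.

For toric varieties the answer follows from the work of Givental \cite{giv}. For complete intersections in toric varieties defined by a nef partition, Doran and Harder \cite{dh} showed that one combinatorial datum, an amenable collection of vectors, produces both the degeneration and the Laurent polynomial. Their result covers the mirrors found in \cite{ckp}.

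Here we consider Fano varieties of \emph{complexity one}, that is, of dimension $n\geq 2$ with an effective action of a torus $T$ of dimension $n-1$. Their Cox rings are complete intersections \cite{hs}. However, the equations need not be nef and no nef partition is given, so that neither \cite{giv} nor \cite{dh} applies directly. The quotient by $T$ is a rational map $X\dashrightarrow \PP^1$, and Ilten and S\"u{\ss} \cite{is} showed that equivariant degenerations are governed by the multiple components of its fibers. We show that terminal singularities allow only one configuration of multiple components which obstructs degeneration.

\begin{theorem}[Theorem \ref{thm:terminal}]
Let $X$ be a terminal Fano variety of complexity one. Then $X$ has an equivariant toric degeneration unless its Cox ring is
$$
\C[y_1,y_2,y_3,z_1,\dots,z_s]/(a_1y_1^2+a_2y_2^2+a_3y_3^2),
$$
where the $a_i$ are pairwise coprime squarefree monomials in the $z_j$, and some homomorphism $\Cl(X)\to\Z$ takes the value $1$ on each $\deg y_i$ and $0$ on each $\deg z_j$.
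\end{theorem}

For smooth varieties we identify the exceptions geometrically, and we obtain a mirror in all other cases.

\begin{theorem}[Theorem \ref{thm:main}]
Let $X$ be a smooth Fano variety of complexity one. Exactly one of the following holds.
\begin{enumerate}
\item $X$ has a mirror with non-negative integer coefficients and Newton polytope $\Delta$, and an equivariant degeneration to $X_\Delta$.
\item $X$ has no equivariant toric degeneration, and $X$ is a diagonal conic bundle over a smooth complete toric variety.
\end{enumerate}
\end{theorem}

In the second case one can often find a degeneration which breaks the symmetry. This leads to the following statement.

\begin{theorem}[Theorem \ref{thm:cases}]
A smooth Fano variety of complexity one has a mirror and a degeneration to the toric variety of its Newton polytope if it has Picard rank one, pseudo-index at least two, or dimension at most four.
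\end{theorem}

These theorems answer the existence question only for a special class of Fano varieties. For the exceptional conic bundles of dimension at least five we give only a sufficient condition (Proposition \ref{prop:half}). We also do not treat the Calabi--Yau compactification which is part of the definition of a toric Landau--Ginzburg model in \cite{prz}.

\subsection{Organization}
In Section \ref{sect:general} we classify multiple fibers, construct the degenerations and compute quantum periods. In Section \ref{sect:conic} we describe the exceptional smooth varieties. In Section \ref{sect:apply} we treat fourfolds and compare our results with earlier work.

\section{General results}\label{sect:general}

\subsection{Facts and notation}\label{sect:facts}
A Fano variety is a normal projective complex variety with klt singularities and ample anticanonical divisor. A \emph{toric degeneration} of $X$ is a flat projective family $\mathcal X$ over a smooth connected curve, with normal fibers and $K_{\mathcal X}$ $\Q$-Cartier, which has $X$ as one fiber and a toric Fano variety as another. It is \emph{equivariant} if the action of $T$ extends fiberwise to $\mathcal X$.

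Let $X$ be a Fano variety of complexity one, let $M$ be the character lattice of $T$, and let $N=\Hom(M,\Z)$. References for what follows are \cite{adhl,ps}. Since $X$ is rationally connected \cite{zhang}, it is equivariantly birational to $\PP^1\times T$. We fix such an identification.

A point $p\in\PP^1$ and a nonzero pair $(l,v)\in\Z_{\geq0}\times N$ determine a valuation
$$
\nu\Big(\sum_u \varphi_u\chi^u\Big)=\min_u\big(l\ord_p\varphi_u+\langle u,v\rangle\big),\qquad \varphi_u\in\C(\PP^1).
$$
It is a positive integral multiple of a divisorial valuation. We write $A(\nu)$ for its log discrepancy, extended homogeneously. If $X$ is terminal, then $A(\nu)\geq1$, with equality only if $\nu$ is the order of vanishing along a prime divisor of $X$.

Every invariant prime divisor of $X$ arises from a primitive pair $(l,v)$. If $l=0$ we call it \emph{horizontal}. Otherwise we call it a \emph{component of multiplicity $l$ of the fiber over $p$}. Every fiber has a component, and all but finitely many fibers have exactly one, with $(l,v)=(1,0)$. A fiber is \emph{multiple} if it has a component with $l\geq 2$.

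Let $\eta$ be a nonzero rational $1$-form on $\PP^1$, and let $\omega$ be its product with an invariant volume form on $T$. A toric computation shows that $\omega$ has order $l(\ord_p\eta+1)-1$ along the divisor given by $p$ and a primitive pair $(l,v)$. A semi-invariant section of $-kK_X$ has the form $\sigma=\varphi\chi^u\omega^{-k}$. Put $r_p=\ord_p\varphi-k\ord_p\eta$. Then
\begin{equation}\label{eq:order}
\sum_{p\in\PP^1}r_p=2k,\qquad \nu(\sigma)=l(r_p-k)+\langle u,v\rangle+kA(\nu).
\end{equation}
The second formula holds for all $\nu$ if $kK_X$ is Cartier, and for all $k$ if $\nu$ is a prime divisor of $X$.

Finally, we recall a theorem of Hausen and S\"u{\ss} \cite[Theorem 1.3]{hs}. Let $S=\{0,\infty,c_1,\dots,c_r\}$ contain every point whose fiber is multiple or has several components. Introduce a variable $z_j$ for each horizontal divisor and each component over $S$, and let $D_j$ be the corresponding divisor. For $p\in S$, let $m_p=\prod z_j^{l_j}$, the product over the components of the fiber with their multiplicities. These monomials have a common degree $\mu\in\Cl(X)$, and the Cox ring of $X$ is the complete intersection
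\begin{equation}\label{eq:cox}
\C[z]/(m_{c_i}-m_0+c_im_\infty : 1\leq i\leq r).
\end{equation}
Taking $\eta$ with simple poles at $0$ and $\infty$ and no other poles gives $-K_X\sim\sum_jD_j-r\mu$.

\subsection{Multiple fibers}

\begin{proposition}\label{prop:fibers}
Let $X$ be a terminal Fano variety of complexity one with at least three multiple fibers. Then:
\begin{enumerate}
\item There are exactly three multiple fibers. Each has exactly one component of multiplicity $2$, and its remaining components have multiplicity $1$.
\item Every other fiber has exactly one component.
\item If $v_1,v_2,v_3\in N$ belong to the three double components and the $v_p$ belong to the other fibers, then $v_1+v_2+v_3+2\sum_p v_p=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a component $D_p$ of every fiber, with data $(l_p,v_p)$ and valuation $\nu_p$. Below, $k$ is sufficiently large and divisible, and $\sigma$ is a nonzero semi-invariant section of $-kK_X$. Such sections generate $-kK_X$, so for each valuation $\nu$ there is one with $\nu(\sigma)=0$. Likewise, given two distinct invariant prime divisors, there is one which vanishes on the first and not on the second.

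Put $\delta=\sum_pv_p/l_p$ and $\epsilon=2-\sum_p(1-1/l_p)$. By \eqref{eq:order},
$$
0\leq\sum_p\nu_p(\sigma)/l_p=\langle u,\delta\rangle+k\epsilon.
$$
If $\delta=0$, a section vanishing on some $D_p$ shows that $\epsilon>0$. If $\delta\neq0$, let $\nu$ be given by $l=0$ and a positive multiple of $\delta$ lying in $N$. A section with $\nu(\sigma)=0$ has $\langle u,\delta\rangle<0$, and again $\epsilon>0$.

Since the components were arbitrary, there are exactly three multiple fibers, say over $p_1,p_2,p_3$. Choose multiple components of them, and abbreviate the index $p_i$ to $i$. As $\epsilon>0$, after reordering $(l_1,l_2,l_3)$ appears in the following table, which also defines integers $e_1,e_2,e_3,e$.
$$
\begin{array}{c|c|c|c}
(l_1,l_2,l_3)&(e_1,e_2,e_3)&e&(e_1l_1,e_2l_2,e_3l_3)\\ \hline
(2,2,d)&(1,1,1)&2&(2,2,d)\\
(2,3,3)&(2,1,1)&3&(4,3,3)\\
(2,3,4)&(2,2,1)&4&(4,6,4)\\
(2,3,5)&(3,2,2)&6&(6,6,10)
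\end{array}
$$
In every row $e_1+e_2+e_3-e=1$. Moreover, two of the numbers $e_il_i$ equal $e$, and the remaining one is $e_jl_j=e+l$ with $l\geq0$. Put $e_p=e$ at all other points, and let $v=\sum_pe_pv_p$, where the sum includes the $p_i$. Then \eqref{eq:order} gives
\begin{align*}
\sum_pe_p\nu_p(\sigma)&=2ke+lr_{p_j}-k(3e+l)+\langle u,v\rangle+k(e_1+e_2+e_3)\\
&=l(r_{p_j}-k)+\langle u,v\rangle+k.
\end{align*}
Suppose that $(l,v)\neq0$, and let $\nu$ be the valuation given by $p_j$ and $(l,v)$. We obtain
\begin{equation}\label{eq:key}
\sum_pe_p\nu_p(\sigma)=\nu(\sigma)+k(1-A(\nu)).
\end{equation}
A section with $\nu(\sigma)=0$ shows that $A(\nu)\leq1$. Since $X$ is terminal, $A(\nu)=1$ and $\nu$ is the order along a prime divisor $D$ of $X$. Some $D_{p_i}$ differs from $D$, and a section which vanishes on $D_{p_i}$ but not on $D$ contradicts \eqref{eq:key}.

Thus $l=0$, which happens only for $(2,2,2)$, and $v=0$. This proves (3) and shows that every multiple component has multiplicity $2$. The equation $v=0$ holds for every choice of double components over the $p_i$ and of components elsewhere. Two components of a fiber with the same data coincide, so (1) and (2) follow.
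\end{proof}

\begin{defn}
A terminal Fano variety of complexity one is of \emph{conic type} if it has three multiple fibers.
\end{defn}

\subsection{Toric degenerations}
In this subsection and the next, $X$ is any Fano variety of dimension $n$ whose Cox ring is
$$
R=\C[z_1,\dots,z_m]/(F_1,\dots,F_r),
$$
where the $z_j$ define distinct prime divisors $D_j$, the $F_i$ form a regular sequence of elements of the same degree $\mu$, and $-K_X\sim\sum D_j-r\mu$. We do not assume that $\mu$ is nef. Since the $D_j$ are effective, the graded pieces of $\C[z]$ have finite dimension.

\begin{defn}
An \emph{amenable collection of monomials} is a collection $m_0,\dots,m_r$ of pairwise coprime monomials of degree $\mu$ such that $m_1,\dots,m_r$ are squarefree.
\end{defn}

Fix such a collection. For $i\geq1$ let $E_i$ index the variables of $m_i$, and let $E_0$ index all remaining variables. Write $m_0=\prod_{j\in E_0}z_j^{l_j}$ with $l_j\geq0$. Note that $-K_X\sim\sum_{j\in E_0}D_j$.

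The kernel $\widetilde M$ of the degree map $\Z^m\to\Cl(X)$ has rank $n+r$. Let $b_j$ be the $j$th coordinate function on it, and let $w_i\in\widetilde M$ be the exponent of $m_0/m_i$. The $w_i$ satisfy the conditions defining an amenable collection of vectors in \cite{dh}. Choose $j_i\in E_i$ for each $i\geq1$, and let $M'$ be the common kernel of the $b_{j_i}$. Then $\widetilde M=M'\oplus\bigoplus_i\Z w_i$, and $M'$ has rank $n$. Regarding the $b_j$ as elements of $\Hom(M',\Z)$, we put
\begin{equation}\label{eq:f}
h_i=\sum_{j\in E_i}x^{b_j},\qquad f=\sum_{j\in E_0}x^{b_j}(h_1\cdots h_r)^{l_j}.
\end{equation}
Let $\Delta$ be the Newton polytope of $f$.

\begin{proposition}\label{prop:degen}
Assume that either
\begin{enumerate}
\item $X$ is smooth, or
\item $F_i=m_i-m_0+c_im_\infty$ for constants $c_i$ and a monomial $m_\infty$ coprime to $m_0,\dots,m_r$.
\end{enumerate}
Then $\Delta$ has primitive vertices and contains the origin in its interior, and $X$ degenerates to $X_\Delta$.
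\end{proposition}

\begin{proof}
Let $R_0=\C[z]/(m_i-m_0:1\leq i\leq r)$. For a suitable term order these binomials have the pairwise coprime leading terms $m_i$. Hence they form a regular sequence, and the monomials divisible by none of $m_1,\dots,m_r$ form a basis of $R_0$.

A monomial of degree $-kK_X$ is the product of $\prod_{j\in E_0}z_j^k$ and a Laurent monomial with exponent $u+\sum\alpha_iw_i$, where $u\in M'$. It belongs to our basis exactly when
$$
\alpha_i=\min_{j\in E_i}\langle u,b_j\rangle\quad(1\leq i\leq r),\qquad \langle u,b_j\rangle+l_j\sum_i\alpha_i\geq-k\quad(j\in E_0).
$$
There is no cancellation in \eqref{eq:f}, so these conditions say that $u\in kP$, where $P=\{u:\langle u,\Delta\rangle\geq-1\}$. Replacing $m_i$ by $m_0$ in a monomial does not change $u$. Therefore $\bigoplus_k(R_0)_{-kK_X}$ is the semigroup ring of the cone over $P$. Its graded pieces have finite dimension, so $P$ is bounded and the origin is interior to $\Delta$. Its Proj is $X_\Delta$.

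Let $d=1$ in case (1), and let $d$ be the exponent of some variable of $m_\infty$ in case (2). The polynomials
$$
t^dF_i+(1-t^d)(m_i-m_0)
$$
form a regular sequence for $t$ in an open set $C\subseteq\mathbb A^1$ containing $0$ and $1$. They define a flat family of graded rings over $C$. Taking Proj of the part whose degrees are multiples of $-K_X$ gives a flat projective family $\mathcal X\to C$ with $\mathcal X_0=X_\Delta$ and $\mathcal X_1=X$. Shrinking $C$, we may assume that all fibers are normal and irreducible.

Take $k$ sufficiently divisible. We claim that $\OO(k)\cong\OO(-kK_{\mathcal X})$ over some dense open subset of $C$. In case (2), rescaling the chosen variable trivializes the family over $t\neq0$. In case (1), the fibers near $t=1$ are smooth Fano varieties, and $\OO(k)\otimes\OO(kK_{\mathcal X})$ is trivial on $X$. It is therefore numerically trivial, hence trivial, on those fibers, and the claim follows.

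Thus $kK_{\mathcal X}+\OO(k)$ is linearly equivalent to a divisor supported on fibers. The fibers are reduced and irreducible, so $kK_{\mathcal X}$ is Cartier and $\OO(k)$ restricts to $-kK$ on $X_\Delta$. If the vertex $w$ of $\Delta$ is $\lambda_w$ times a primitive vector, this restriction is $k\sum_wD_w/\lambda_w$. Hence $\sum_w(1-1/\lambda_w)D_w\sim_\Q0$, and every $\lambda_w$ equals $1$.
\end{proof}

\subsection{Laurent polynomials and quantum periods}
Since $\mu$ need not be nef, we use quasimaps in place of Givental's theorem. The formula below is a specialization of the known theory \cite{cfk,zhou}; see also \cite{wang}.

\begin{proposition}\label{prop:period}
If $X$ is smooth, there is a constant $c$ such that
\begin{equation}\label{eq:period}
e^{ct}G_X(t)=\sum_{\beta}\frac{(\mu\cdot\beta)!^{\,r}}{\prod_j(D_j\cdot\beta)!}\;t^{-K_X\cdot\beta},
\end{equation}
where $\beta\in\Hom(\Pic X,\Z)$ runs over the classes with all $D_j\cdot\beta\geq0$. If there is an amenable collection of monomials, then $f-\ct(f)$ is a mirror of $X$ with Newton polytope $\Delta$.
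\end{proposition}

\begin{proof}
Let $H$ be the torus with character lattice $\Pic X$. Then $X$ is the GIT quotient of the affine complete intersection $W=\operatorname{Spec}R$ by $H$ for the character $-K_X$. The semistable locus is smooth, and $H$ acts on it freely. In this setting Ciocan-Fontanine and Kim \cite{cfk} define the small $I$-function $I=1+\sum_{\beta\neq0}q^\beta I_\beta$. Every class occurring has $-K_X\cdot\beta>0$, and $I_\beta\in H^*(X)[\hbar^{\pm1}]$ is homogeneous of degree $K_X\cdot\beta$. Thus $I=1+c(q)/\hbar+O(\hbar^{-2})$ with $c(q)\in H^0(X)$. The wall-crossing theorem of Zhou \cite{zhou} says that $I$ is the $J$-function of $X$ evaluated at $c(q)$. By the string equation, $I=e^{c(q)/\hbar}J$, where $J$ is the $J$-function at the origin.

We need only the component in $H^0(X)$, since that component of $J$ becomes $G_X(t)$ on setting $\hbar=1$ and $q^\beta=t^{-K_X\cdot\beta}$. Put $d_j=D_j\cdot\beta$. By definition, $I_\beta$ is pushed forward from the locus of quasimaps $\tau\mapsto(\tau^{d_j}z_j)_j$, where $z\in W$ is semistable and $z_j=0$ whenever $d_j<0$. If some $d_j$ is negative, this locus maps into $D_j$ and contributes nothing to $H^0(X)$. If all $d_j\geq0$, then $\mu\cdot\beta\geq0$, the locus is $X$, and the inverse Euler class of its virtual normal bundle is
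$$
I_\beta=\frac{\prod_{a=1}^{\mu\cdot\beta}(\mu+a\hbar)^r}{\prod_j\prod_{a=1}^{d_j}(D_j+a\hbar)}.
$$
This proves \eqref{eq:period}.

Now expand $f^k$ by the multinomial theorem. We find that $\ct(f^k)/k!$ is the sum of $d!^{\,r}/\prod_jd_j!$ over all $(d_j)\in\Z_{\geq0}^m$ such that, with $d=\sum_{j\in E_0}l_jd_j$,
$$
\sum_{j\in E_0}d_j=k,\qquad\sum_{j\in E_i}d_j=d\quad(1\leq i\leq r),\qquad\sum_jd_jb_j|_{M'}=0.
$$
The middle conditions say that $\sum d_jb_j$ vanishes on every $w_i$. Together with the last, they say that it vanishes on $\widetilde M$, that is, $d_j=D_j\cdot\beta$ for a unique $\beta$. Then $d=\mu\cdot\beta$ and $k=-K_X\cdot\beta$. Hence the right side of \eqref{eq:period} is $\ct(e^{tf})$. Since $G_X$ has no linear term, $c=\ct(f)$. Subtracting $c$ does not change $\Delta$, because the origin is interior.
\end{proof}

\subsection{Equivariant degenerations}

\begin{theorem}\label{thm:terminal}
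Let $X$ be a terminal Fano variety of complexity one.
\begin{enumerate}
\item If $X$ is not of conic type, it has an equivariant degeneration to $X_\Delta$, where $\Delta$ is the Newton polytope of a Laurent polynomial \eqref{eq:f}.
\item If $X$ is of conic type, it has no equivariant toric degeneration. Its Cox ring is
\begin{equation}\label{eq:conic}
\C[y_1,y_2,y_3,z_1,\dots,z_s]/(a_1y_1^2+a_2y_2^2+a_3y_3^2)
\end{equation}
for pairwise coprime squarefree monomials $a_i$ in the $z_j$, and there is a homomorphism $\ell:\Cl(X)\to\Z$ with $\ell(\deg y_i)=1$, $\ell(\deg z_j)=0$ and $\ell(-K_X)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Proposition \ref{prop:fibers} lets us assume that the multiple fibers lie over $0$ and $\infty$. The monomials $m_0,m_{c_1},\dots,m_{c_r}$ of \eqref{eq:cox} then form an amenable collection, and Proposition \ref{prop:degen}(2) applies. A finite cover of $T$ acts diagonally on the variables, with the same weight on all the $m_p$, so the family is equivariant.

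In case (2), the presentation \eqref{eq:conic} follows from \eqref{eq:cox} and Proposition \ref{prop:fibers}, after rescaling the variables. By part (3) of that proposition, $\nu_1+\nu_2+\nu_3+2\sum_p\nu_p$ vanishes on every semi-invariant rational function, where $p$ runs over the non-multiple fibers. Applied to a Laurent monomial of degree zero in the variables, this says that its total degree in the $y_i$ is zero. Thus $\ell$ is well defined, and $\ell(-K_X)=3-2=1$.

Next, $-K_X$ has no nonzero section of weight $u=0$. Indeed, by \eqref{eq:order} with $k=1$, such a section would have $r_p\geq1$ at the three multiple fibers and $r_p\geq0$ elsewhere, whereas $\sum r_p=2$.

Suppose that $\mathcal X\to C$ is an equivariant degeneration with toric fiber $X_0$. The image of $T$ lies in a maximal torus of $\operatorname{Aut}(X_0)$, so the dual of a toric volume form is an invariant section of $-K_{X_0}$. Near $X_0$ the total space is klt and $\OO(-K_{\mathcal X/C})$ is Cohen--Macaulay \cite[Theorem 5.50, Corollary 5.25]{km}. This sheaf therefore restricts to $\OO(-K_{X_0})$, whose first cohomology vanishes by the Kawamata--Viehweg theorem. So the section extends over an affine neighborhood in $C$, and we may take the extension to be invariant. Multiply it by a rational function on $C$ so that it has order zero along $X$. Its restriction to $X$ is a nonzero section of weight zero, which is a contradiction.
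\end{proof}

\section{Diagonal conic bundles}\label{sect:conic}

\subsection{The structure of smooth varieties of conic type}

\begin{defn}
Let $B$ be a smooth complete toric variety. A \emph{diagonal conic bundle} over $B$ is a smooth hypersurface $a_1y_1^2+a_2y_2^2+a_3y_3^2=0$ in the projectivization of a sum of three line bundles on $B$. Here the $y_i$ are the fiber coordinates, and the $a_i$ define reduced invariant divisors $A_i$ with no common components.
\end{defn}

We allow $A_1\cap A_2\cap A_3$ to be nonempty. The fibers over it are planes.

Let $X$ be smooth and of conic type, and let $W\subseteq\C^3\times\C^s$ be the spectrum of \eqref{eq:conic}. Let $W^\circ$ be the semistable locus for $-K_X$, which consists of the points for which $-K_X$ lies in the cone generated by the degrees of the nonzero coordinates. As $X$ is smooth and $-K_X$ is ample, $W^\circ\to X$ is an $H$-torsor. Moreover, at each point of $W^\circ$ these degrees generate $\Pic X$, and $-K_X$ is a combination of all of them with strictly positive coefficients \cite[Section 3.3]{adhl}. Applying $\ell$, we see that the coefficients of the $\deg y_i$ add up to $1$. In particular, $y\neq0$ on $W^\circ$.

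\begin{lemma}\label{lem:span}
If $(y,z)\in W^\circ$, then the degrees of the nonzero $z_j$ span $\ker\ell$ over $\Q$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\Pic X$ by the saturation of their span, and suppose that $Q$ has rank at least $2$. It is generated by the images of the degrees of the nonzero $y_i$. If the distinct images are linearly independent, they form a basis. The coordinates of $-K_X$ in this basis are then at least two positive integers with sum $1$, which is absurd.

All the images have $\ell=1$, so any two distinct ones are independent. Thus all three $y_i$ are nonzero and have distinct images. If $a_i(z)$ and $a_j(z)$ were both nonzero, the equation $\deg a_iy_i^2=\deg a_jy_j^2$ would make the images of $\deg y_i$ and $\deg y_j$ equal. So at most one $a_i(z)$ is nonzero, and by the equation of $W$ none is.

By Carath\'eodory's theorem, $-K_X$ lies in the cone generated by a linearly independent subset of the degrees of the nonzero coordinates. Set the other coordinates to zero. The $a_i$ still vanish, so we get a point of $W^\circ$. The subset is therefore a basis of $\Pic X$ in which $-K_X$ has positive integer coordinates. It follows that it contains exactly one $\deg y_i$, so its other members span $\ker\ell$. This is a contradiction.
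\end{proof}

\begin{proposition}\label{prop:bundle}
$X$ is a diagonal conic bundle over a smooth complete toric variety $B$ with Cox ring $\C[z_1,\dots,z_s]$. Every torus fixed point of $B$ lies on at least two of $A_1,A_2,A_3$.
\end{proposition}

\begin{proof}
For $z\in\C^s$ let $C_z\subseteq\PP^2$ be the zero set of $\sum a_i(z)y_i^2$. It is a smooth conic, a pair of lines, a line or the plane. In particular it is connected. We claim that the open subset of $C_z$ defined by $W^\circ$ is also closed.

Let $y(\tau)$ be a formal arc in the cone over $C_z$, with $y(0)\neq0$, such that $(y(\tau),z)$ is generically in $W^\circ$. Since $X$ is complete, there is $h\in H(\C((\tau)))$ such that $h\cdot(y(\tau),z)$ has a limit in $W^\circ$. The order of $h$ is an element $\gamma$ of $\Hom(\Pic X,\Z)$ which vanishes on the degrees of the nonzero $z$-coordinates of the limit. By Lemma \ref{lem:span}, $\gamma$ is a multiple of $\ell$. The $y$-part of the limit is finite and nonzero, so $\gamma=0$. Thus $h$ is regular and $(y(0),z)\in W^\circ$, as claimed.

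Consequently $W^\circ=\{(y,z)\in W:y\neq0,\ z\in U\}$ for a subset $U\subseteq\C^s$. It is open because $\PP^2$ is complete. It is invariant under $(\C^\times)^s$, because a rescaling of $z$ can be compensated by a rescaling of $y$.

Let $H'$ be the quotient of $H$ by the one-parameter subgroup $\ell$. An element of $H$ fixing $z\in U$ has a fixed point on $C_z$. As $H$ acts freely on $W^\circ$, that element lies in $\ell(\C^\times)$. So $H'$ acts freely on $U$, the quotient $B=U/H'$ is a smooth toric prevariety, and $X=W^\circ/H$ is the required hypersurface in a $\PP^2$-bundle over $B$. The morphism $X\to B$ is proper and surjective and $X$ is complete, so $B$ is separated and complete.

For $i\neq j$, the class $L_{ij}=\mu-\deg y_i-\deg y_j$ lies in $\ker\ell=\Pic B$ and satisfies
\begin{equation}\label{eq:half}
2L_{ij}\sim A_i+A_j.
\end{equation}
Hence some $u_{ij}$ in the character lattice $M_B$ of $B$ is odd exactly on the ray generators belonging to $A_i+A_j$. This divisor is nonzero. Otherwise $y_i$ and $y_j$ would have the same degree, and the factorization of $y_i^2+y_j^2$ would make the divisor of the third variable reducible. So $u_{ij}\notin 2M_B$, and $u_{ij}$ is odd on some generator of each maximal cone. Every fixed point therefore lies on $A_i\cup A_j$ for all three pairs, which proves the last assertion.
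\end{proof}

Theorem \ref{thm:terminal} and Propositions \ref{prop:period} and \ref{prop:bundle} now give our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano variety of complexity one. If $X$ is not of conic type, then it has a mirror with non-negative integer coefficients and Newton polytope $\Delta$, and an equivariant degeneration to $X_\Delta$. If $X$ is of conic type, then it has no equivariant toric degeneration, and it is a diagonal conic bundle over a smooth complete toric variety.
\end{theorem}

\subsection{Associated amenable collections}
No monomial in the equation \eqref{eq:conic} is squarefree, but there may be other monomials of the same degree. We call $B$ \emph{unimodular} if every set of ray generators which is a basis over $\Q$ is a basis over $\Z$.

\begin{proposition}\label{prop:half}
Let $X$ be smooth and of conic type. Suppose that, after renumbering, $|L_{12}|$ contains a reduced invariant divisor $G$ with no component in common with $A_3$. Then $X$ has a mirror with Newton polytope $\Delta$ and a degeneration to $X_\Delta$. Such a divisor exists if $B$ is unimodular.
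\end{proposition}

\begin{proof}
Let $g$ be the monomial defining $G$. Then $m_0=a_3y_3^2$ and $m_1=gy_1y_2$ form an amenable collection, and Propositions \ref{prop:degen}(1) and \ref{prop:period} apply.

Write $L_{12}\sim\sum_\rho e_\rho D_\rho$. Let $\epsilon_\rho$ be $1$ if $D_\rho$ is a component of $A_1+A_2$ and $0$ otherwise. The polytope
$$
\{u:0\leq\langle u,\rho\rangle+e_\rho\leq\epsilon_\rho\text{ for all }\rho\}
$$
is nonempty by \eqref{eq:half}. If $B$ is unimodular, its vertices are lattice points, and any of them gives a suitable $G$.
\end{proof}

\begin{ex}
The threefold $z_1y_1^2+z_2y_2^2+z_3y_3^2=0$ in $\PP^2\times\PP^2$, studied in \cite{suess}, is of conic type. Taking $m_0=z_3y_3^2$ and $m_1=z_1y_1y_2$, we get the mirror
$$
x_3+\frac{1+x_1+x_2}{x_3}+\frac{(1+x_1+x_2)^2}{x_1x_2}-2.
$$
The constant terms of its powers begin with $1,0,4,24$.
\end{ex}

\section{Further applications}\label{sect:apply}

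\subsection{Fourfolds}

\begin{lemma}\label{lem:fano}
If $X$ is smooth, of conic type and of dimension at most $4$, then $B$ is Fano of dimension $2$ or $3$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bundle}, we have $\dim B\geq2$, and every invariant curve $C\subseteq B$ lies in some $A_i$, say in $A_1$. Put $\kappa=-K_B\cdot C$ and $\alpha_i=A_i\cdot C$. The section $y_2=y_3=0$ over $C$ lies in $X$. On this section $\mu$ has degree $\alpha_1$ and $y_i$ has degree $(\alpha_1-\alpha_i)/2$. Its anticanonical degree is therefore
$$
\kappa-(\alpha_2+\alpha_3)/2\geq1.
$$
If $C$ lies in neither $A_2$ nor $A_3$, this gives $\kappa>0$. Otherwise $\dim B=3$, and we may assume that $C$ is the intersection of a component of $A_1$ with a component of $A_2$. Then $\alpha_3\geq0$, and $\alpha_1+\alpha_2\geq\kappa-2$ by adjunction. Adding the inequality above to the corresponding one for $A_2$ gives $2\kappa-(\kappa-2)/2\geq2$, so again $\kappa>0$.
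\end{proof}

\begin{lemma}\label{lem:hexagon}
Let $B$ be a smooth toric Fano variety of dimension $2$ or $3$. Every two-dimensional subspace $V$ of $M_B/2M_B$ contains the nonzero class of some $u\in M_B$ with $|\langle u,\rho\rangle|\leq1$ for all ray generators $\rho$.
\end{lemma}

\begin{proof}
We claim that some surjection $\Hom(M_B,\Z)\to\Z^2$ sends all ray generators into
$$
\Theta=\{0,\pm e_1,\pm e_2,\pm(e_1+e_2)\}.
$$
This is clear for the five toric del Pezzo surfaces. By the classification \cite{bat,ww}, a smooth toric Fano threefold is one of the following.
\begin{enumerate}
\item The space $\PP^3$. Project along a ray.
\item A $\PP^1$-bundle over a toric del Pezzo surface, or the blow-up of a $\PP^1$-bundle over $\PP^2$ along an invariant line in an invariant section. Use the projection to the base.
\item A toric del Pezzo bundle over $\PP^1$. The generators are those of the fiber, which lie in $\Theta$, together with $e_3$ and $w-e_3$. The Fano condition forces $w$ to be zero or a generator of the fiber. Project along $e_3$.
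\end{enumerate}
The pullbacks of $e_1^*$, $e_2^*$ and $e_1^*-e_2^*$ satisfy the required bound, and they represent the nonzero elements of a two-dimensional subspace of $M_B/2M_B$. Since $\dim B\leq3$, this subspace meets $V$ nontrivially.
\end{proof}

\begin{theorem}\label{thm:cases}
Let $X$ be a smooth Fano variety of complexity one. If $X$ has Picard rank one, pseudo-index at least two, or dimension at most four, then $X$ has a mirror with Newton polytope $\Delta$ and a degeneration to $X_\Delta$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $X$ is of conic type. Then $X\to B$ is a nontrivial fibration, and the fiber over a fixed point contains a line, whose anticanonical degree is $1$. This excludes the first two cases.

Suppose that $\dim X\leq4$. The classes of $u_{12},u_{13},u_{23}$ from the proof of Proposition \ref{prop:bundle} are nonzero and add up to zero in $M_B/2M_B$, so they span a two-dimensional subspace. By Lemmas \ref{lem:fano} and \ref{lem:hexagon}, after renumbering, there is $u\in M_B$ which takes the values $\pm1$ on the rays of $A_1+A_2$ and vanishes on all other rays. Let $G$ be the sum of the $D_\rho$ with $\langle u,\rho\rangle=1$. Then $2G\sim A_1+A_2$, so $G\in|L_{12}|$, because $\Pic B$ is torsion free. Now apply Proposition \ref{prop:half}.
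\end{proof}

\subsection{Relation to earlier work}
The appearance of platonic triples for klt singularities of complexity one is well known; see \cite{ls}. Bechtold, Hausen, Huggenberger and Nicolussi \cite{bhhn} characterized terminal Fano varieties of complexity one by the lattice points of their anticanonical complex, and used this to restrict the multiplicities of components which meet. Proposition \ref{prop:fibers} is in the same spirit, but it applies to all triples of components, whether or not they meet. It is this that isolates the conic case.

The degenerations in Theorem \ref{thm:terminal}(1) are among those classified by Ilten and S\"u{\ss} \cite{is}, and the fact that three multiple fibers obstruct equivariant degeneration also follows from their work. Formula \eqref{eq:f} is the Laurent polynomial of \cite{ckp,dh}, written without a nef hypothesis. Exchanging the roles of $0$ and $\infty$ in it is a mutation with factor $h_1\cdots h_r$, in agreement with Ilten's relation between mutations and deformations \cite{ilten}. What we add is the classification of the varieties to which these constructions do not apply, and their treatment in dimension at most four.

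\end{document}
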